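\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Exact localized waves inside the transmission band of the nonlinear rhombic waveguide array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rhombic array with one Kerr waveguide and two linear waveguides per cell is considered. An approximate solitary wave with propagation constant near the centre of the transmission band has been proposed for this array. We show that no such stationary wave exists, and we prove that exact, exponentially localized waves with a harmonic inside the band exist nevertheless. They are two-frequency breathers in which narrow solitons serve as perfect mirrors. Near the band centre the trapped field can have a single-humped envelope of arbitrarily large width. At every nonzero propagation constant inside the band, the embedded harmonic can carry a share of the total power arbitrarily close to one.
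\end{abstract}

\section{Introduction}

Discrete diffraction in an array of coupled waveguides was observed in \cite{Somekh}. Its compensation by the Kerr effect was predicted in \cite{CJ} and demonstrated in \cite{Eisenberg}. The existence of localized oscillations in nonlinear lattices was proved in \cite{MA}, and two-frequency breathers of the discrete nonlinear Schr\"odinger (DNLS) equation were constructed in \cite{JA}. These constructions give localized waves under a non-resonance condition: every harmonic must lie outside the linear band. When a harmonic enters the band, the breather normally acquires a non-decaying tail \cite{JA,JA2}.

A wave inside the band can be held by interference. The modes of a flat band are one example \cite{Leykam}, and they have been observed in the rhombic array \cite{MT}. Another is the Fabry--Perot bound state between two resonant defects of a linear structure \cite{Hsu}. A narrow DNLS soliton is itself a resonant defect, since it totally reflects an infinitesimal wave near the band centre through a Fano resonance \cite{Flach}. Related nonlinear objects are the embedded solitons of two-component lattices with quadratic and cubic nonlinearity \cite{Yagasaki}, and self-trapped leaky waves, which lose power by radiation \cite{Kozlov}.

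The binary rhombic array, whose cell has one nonlinear and two linear waveguides, was studied by Maimistov, Lyashko and Elyutin \cite{MLE}. In the continuum approximation they proposed a staggered solitary wave with a sech envelope. Its propagation constant lies near the band centre, and it is unrelated to the flat band. Approximate solitons outside the band were later obtained for a related array by Shaykin \cite{Shaykin}, who noted that the staggered carrier gives no soliton in his expansion.

In this paper the equations of \cite{MLE} are solved without approximation. Section 3 shows that a stationary wave cannot be localized at a nonzero propagation constant inside the band. We then combine the mirror of \cite{Flach} with the Fabry--Perot principle, and prove that the confinement can be made exact for the full nonlinear equations, with all combination harmonics included. Theorem 1 gives exact localized waves in the regime of \cite{MLE}. Theorem 2 uses a mirror made of two solitons and reaches every nonzero propagation constant inside the band. All these breathers violate the non-resonance condition.

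\section{Basic equations}

The amplitudes in the $k$th cell obey the system \cite{MLE}
\begin{equation}\label{ABC}
\begin{aligned}
&i(\partial_\tau+\partial_\zeta)A_k+B_k+B_{k-1}+\gamma(C_k+C_{k-1})+\mu|A_k|^2A_k=0,\\
&i(\partial_\tau+\partial_\zeta)B_k+A_k+A_{k+1}=0,\\
&i(\partial_\tau+\partial_\zeta)C_k+\gamma(A_k+A_{k+1})=0,
\end{aligned}
\end{equation}
where $\gamma$ is real. We take $\mu>0$, since the substitution $(A,B,C)\to(\bar A,-\bar B,-\bar C)$ reverses the sign of $\mu$. Put $\kappa=\sqrt{1+\gamma^2}$, $z=\kappa(\zeta+\tau)/2$ and
\begin{equation}\label{back}
A_k=\sqrt{\kappa/\mu}\;u_{2k}(z),\qquad B_k=u_{2k+1}(z)/\sqrt{\kappa\mu},\qquad C_k=\gamma B_k .
\end{equation}
The flat-band component $\gamma B_k-C_k$ is then zero, and (\ref{ABC}) becomes
\begin{equation}\label{chain}
i\partial_zu_n+u_{n-1}+u_{n+1}+\chi_n|u_n|^2u_n=0,
\end{equation}
with $\chi_n=1$ for even $n$ and $\chi_n=0$ for odd $n$. The propagation constants of linear waves fill the band $[-2,2]$.

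We seek solutions of the form
\begin{equation}\label{ansatz}
u_n=e^{i\omega z}U_n(\Omega z),\qquad U_n(\theta)=\sum_{j\in\mathbb Z}u_{n,j}e^{ij\theta},\qquad 0<|\omega|<2,
\end{equation}
with real $u_{n,j}$. With $\lambda_j=\omega+j\Omega$, the equations for the harmonics are
\begin{equation}\label{harm}
\lambda_ju_{n,j}=u_{n-1,j}+u_{n+1,j}+\chi_n\bigl(|U_n|^2U_n\bigr)_j .
\end{equation}
A subscript $j$ on a function denotes its Fourier coefficient. We write
\[
p_n=u_{n,0},\qquad W_n=U_n-p_n,\qquad s_n=\chi_n\bigl(|U_n|^2U_n\bigr)_0 .
\]
The conserved power is $P=\sum_n|u_n|^2=\sum_{n,j}u_{n,j}^2$. The embedded harmonic carries the part $P_0=\sum_np_n^2$.

Introduce the staggered envelope $a_k=(-1)^kp_{2k}$ and put $e_k=(-1)^k(s_{2k}-p_{2k}^3)$. The equations with $j=0$ are equivalent to
\begin{gather}
p_{2k+1}=(-1)^k(a_k-a_{k+1})/\omega,\label{odd}\\
\Delta a_k+\omega^2a_k-\omega a_k^3=\omega e_k,\label{env}
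\end{gather}
where $\Delta a_k=a_{k+1}-2a_k+a_{k-1}$. Define $\alpha\in(0,\pi)$ by $2\cos\alpha=2-\omega^2$. In the Pr\"ufer variable $Z_k=a_{k+1}-e^{-i\alpha}a_k$, equation (\ref{env}) reads
\begin{equation}\label{pruf}
Z_k=e^{i\alpha}Z_{k-1}+\omega(a_k^3+e_k),\qquad
\mathrm{Im}\,Z_k=\mathrm{Im}\,(e^{i\alpha}Z_{k-1})=a_k\sin\alpha .
\end{equation}

\section{Continuum approximation and stationary waves}

For a stationary wave $W_n=0$ and $e_k=0$. The continuum version of (\ref{env}) is then
\begin{equation}\label{cont}
a''+\omega^2a-\omega a^3=0,
\end{equation}
which is the envelope equation of \cite{MLE} in the present units. The profile proposed there is $\sqrt{2\omega}\,\mathrm{sech}\,\omega\xi$. It satisfies $-a''+\omega^2a-\omega a^3=0$, so it does not solve (\ref{cont}).

No other stationary profile can replace it. By (\ref{pruf}),
\[
|Z_{k-1}|\le\bigl(1+|\omega|a_k^2/\sin\alpha\bigr)|Z_k| .
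\]
If the power is finite, the product of these factors converges and $Z_k\to0$. Hence $Z_k\equiv0$. For complex amplitudes the same argument applies to the real and imaginary parts, with $|a_k|^2$ in the factor. Thus \emph{the array has no nonzero stationary wave of finite power with $0<|\omega|<2$.} Other harmonics must take part in the localization.

\section{Equations for the mirrors}

The large parameter will be $\Lambda=\lambda_1=\omega+\Omega$, so that $|\lambda_j|\ge|j|\Lambda/2$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. We use the norm $\|U\|=\sum_j|u_j|$, which is submultiplicative and invariant under conjugation. If $U^\circ$ is a single term of the series $U$, then $|U^\circ|^2U^\circ$ contains only that harmonic, and
\begin{equation}\label{cub}
\bigl\||U|^2U-|U^\circ|^2U^\circ\bigr\|\le3\|U\|^2\|U-U^\circ\| .
\end{equation}
Terms linear in $W_{2k}$ have zero mean, so
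\begin{equation}\label{ek}
|e_k|\le3|a_k|\,\|W_{2k}\|^2+\|W_{2k}\|^3 .
\end{equation}

Let $N=2M+1$ be a large odd number. It suffices to solve (\ref{harm}) for $n<N$ with $U_N=0$, because the rule $U_{2N-n}=-U_n$ then gives a solution on the whole chain. Its envelope is even, $a_{N-k}=a_k$. We set $W_N=0$ from the start.

The field will be strong only at the \emph{mirror sites}. In Section 5 there is one such site, $m=0$, with carrier harmonic $J=1$. In Section 6 there is also the site $m=-4$, with $J=2$. The remaining sites $n<N$ are called ordinary, and $d(n)$ is the distance from $n$ to the nearest mirror site. At an ordinary site, $W_n$ is determined by
\begin{equation}\label{W}
u_{n,j}=\lambda_j^{-1}\bigl[u_{n-1,j}+u_{n+1,j}+\chi_n(|U_n|^2U_n)_j\bigr],\qquad j\ne0 .
\end{equation}

At a mirror site we put
\[
U_m=Re^{iJ\theta}+h,\qquad R=\sqrt{\lambda_J+\rho},\qquad h=p_m+qe^{2iJ\theta}+g,
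\]
where $g$ does not contain the harmonics $0,J,2J$. Then
\[
|U_m|^2U_m=R^3e^{iJ\theta}+R^2(2h+e^{2iJ\theta}\bar h)+Q,\qquad
Q=R\bigl(e^{-iJ\theta}h^2+2e^{iJ\theta}|h|^2\bigr)+|h|^2h .
\]
In particular,
\begin{equation}\label{sm}
s_m=R^2(2p_m+q)+Q_0 .
\end{equation}
With $S=U_{m-1}+U_{m+1}$, the equations (\ref{harm}) with $n=m$ and $j\neq0$ become
\begin{gather}
\rho=-(S_J+Q_J)/R,\label{rho}\\
(l\Omega-R^2-\rho)\,g_{J+l}-R^2g_{J-l}=(S+Q)_{J+l},\qquad l\ne0,\pm J,\label{g}\\
(\omega+2\rho)\,q+R^2p_m+S_{2J}+Q_{2J}=0 .\label{q}
\end{gather}
The two equations (\ref{g}) with indices $\pm l$ have determinant $2\rho R^2+\rho^2-l^2\Omega^2$. For $|\rho|\le1$ the inverse matrix is therefore $O(1/(|l|\Lambda))$, and we regard (\ref{g}) as solved for $g$.

The absence of radiation at $n\to-\infty$ is imposed by writing, for $n\le0$,
\begin{equation}\label{volt}
p_n=-\sum_{l<n}G_{n-l}\,s_l,\qquad G_0=0,\quad G_1=1,\quad G_{l+1}=\omega G_l-G_{l-1}.
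\end{equation}
Here $|G_l|\le(1-\omega^2/4)^{-1/2}$. If (\ref{volt}) holds at three consecutive sites, then (\ref{harm}) with $j=0$ holds at the middle one.

\subsection{Method of solution}

All equations but one will be written as $x_i=T_i(x,\Lambda)$, where $x_i$ are the unknowns. The unknowns introduced so far are confined to the balls
\begin{equation}\label{box}
\begin{gathered}
\|W_n\|\le2^{-d(n)}\ \ (n\text{ ordinary}),\qquad |p_n|\le\Lambda^{-4}2^{n}\ \ (n\le0),\\
|\rho|\le\Lambda^{-1/2},\qquad |q|\le\Lambda^{-1},\qquad\|g\|\le\Lambda^{-1}.
\end{gathered}
\end{equation}
The unknowns describing $p_n$ for $n>0$ will be confined to intervals, in such a way that $|p_{2k}|\le1$. Each $T_i$ is \emph{cut off}: a value outside the ball is moved radially to its surface, and a value outside an interval is moved to the nearer end. At a fixed point of the cut-off map, $\|x_i\|\le\|T_i\|$ for the unknowns (\ref{box}). The original equation holds for every unknown that lies strictly inside its ball or interval.

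Suppose that $\Lambda$ ranges over $[\Lambda_-,\Lambda_+]$, and let $\mathcal F$ be the set of fixed points $(x,\Lambda)$. We use the following form of the Poincar\'e--Miranda argument.

\smallskip\noindent\emph{Sign principle. If $\Phi$ is continuous on $\mathcal F$, negative whenever $\Lambda=\Lambda_-$ and positive whenever $\Lambda=\Lambda_+$, then $\Phi$ has a zero on $\mathcal F$.}\smallskip

To prove it, divide each unknown in (\ref{box}) by its radius. The domain becomes a fixed closed convex subset of a countable product of Banach spaces. The cut-off map is continuous in the product topology, since the series (\ref{volt}) converge uniformly. Its range is relatively compact, because of the factors $O(1/|j|)$ in (\ref{W}) and in the solution of (\ref{g}). Extend $\Phi$ from the closed set $\mathcal F$ by the Tietze theorem, and add the equation $\Lambda=\Lambda-\Phi$, cut off to $[\Lambda_-,\Lambda_+]$. The Schauder--Tychonoff theorem gives a fixed point, which belongs to $\mathcal F$. The signs of $\Phi$ exclude $\Lambda=\Lambda_\pm$, so $\Phi=0$.

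Once all the equations (\ref{harm}) hold, they imply $\sum_j|\lambda_ju_{n,j}|<\infty$. Then (\ref{ansatz}) is a classical solution of (\ref{chain}). By (\ref{box}) it decays exponentially in $|n|$, uniformly in $z$.

\subsection{Estimates common to both constructions}

Consider any point of $\mathcal F$. At an ordinary site, (\ref{W}) and (\ref{cub}) with $U^\circ=p_n$ give
\[
\|W_n\|\le(2/\Lambda)\bigl(\|W_{n-1}\|+\|W_{n+1}\|+12\|W_n\|\bigr).
\]
For large $\Lambda$, the supremum of $\|W_n\|$ over $d(n)\ge d$ is thus at most $8/\Lambda$ times the supremum over $d(n)\ge d-1$. Hence
\begin{equation}\label{decay}
\|W_n\|\le2\sqrt\Lambda\,(8/\Lambda)^{d(n)},
\end{equation}
and (\ref{W}) holds without cut-off. The sites $m\pm1$ are linear, so
\begin{equation}\label{S}
S_j=(2u_{m,j}+u_{m-2,j}+u_{m+2,j})/\lambda_j,\qquad j\ne0 .
\end{equation}

Let a prime denote the removal of the harmonics $0$ and $J$. By (\ref{decay}) and (\ref{S}),
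\[
S_J=2R/\lambda_J+O(\Lambda^{-5/2}),\qquad\|S'\|=O(\|h\|/\Lambda+\Lambda^{-5/2}),\qquad\|Q\|=O(\sqrt\Lambda\,\|h\|^2).
\]
Since $\|h\|\le3/\Lambda$, we get
\begin{equation}\label{rough}
\|S'\|+\|Q\|=O(\Lambda^{-3/2}).
\end{equation}
Then $\rho=O(\Lambda^{-1})$ and $\|g\|=O(\Lambda^{-5/2})$, so (\ref{rho}) and (\ref{g}) also hold without cut-off.

In both constructions we shall find $q=O(\Lambda^{-3/2})$. This gives $\|h\|=O(\Lambda^{-3/2})$, and the same formulas then yield
\begin{equation}\label{fine}
\|U'_{m\pm1}\|+\|S'\|+\|Q\|=O(\Lambda^{-5/2}),\quad\|g\|=O(\Lambda^{-7/2}),\quad\rho=-\frac2{\lambda_J}+O(\Lambda^{-3}).
\end{equation}
Finally, (\ref{W}) implies
\begin{equation}\label{second}
\|U'_{m\pm2}\|\le(2/\Lambda)\bigl(\|U'_{m\pm1}\|+\|W_{m\pm3}\|+\|U_{m\pm2}\|^3\bigr).
\end{equation}

\section{Waves near the band centre}

Fix $\ell_0>\pi$. Let $\omega>0$ be small, $N\ge\ell_0/\omega$ and $2/\omega\le\Lambda\le4/\omega$. The only mirror site is $m=0$. Constants in this section depend only on $\ell_0$.

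\subsection{The envelope}

The leading term of $a_k$ will be $\sqrt\omega\,Y_k$, where
\begin{equation}\label{Y}
\Delta Y_k+\omega^2(Y_k-Y_k^3)=0\quad(0<k<N),\qquad Y_0=Y_N=0 .
\end{equation}
The iteration $Y_k\mapsto Y_k+\frac14[\Delta Y_k+\omega^2(Y_k-Y_k^3)]$ preserves order on $[0,1]^{N-1}$. Started from $Y_k=1$, it decreases to the largest solution in this cube, which we call $Y$. It satisfies $Y_{N-k}=Y_k$ and is concave.

Let $N_0=\lceil\ell_0/\omega\rceil\le N$. The sequence $(1-\pi^2/\ell_0^2)^{1/2}\sin(\pi k/N_0)$, continued by zero for $k>N_0$, makes the left side of (\ref{Y}) nonnegative. It therefore lies below $Y$. Also $1\ge Y_k\ge kY_1-k^2\omega^2/2$, and the choice $k=\lceil1/\omega\rceil$ gives $Y_1\le2\omega$. Together with concavity and symmetry, these facts give
\begin{equation}\label{Yb}
c_0\omega\le Y_k\le2k\omega\quad(0<k<N),\qquad\sum_kY_k^2\asymp N,
\end{equation}
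with $c_0>0$.

For $1\le k\le M$ we introduce unknowns $v_k$ and $\varphi_k$ by
\[
a_k=\sqrt\omega\,v_k+\varphi_k,\qquad(1-\eta)Y_k\le v_k\le(1+\eta)Y_k,\qquad|\varphi_k|\le\Lambda^{-4}.
\]
Here $\eta=c_1\omega\le1/2$, and $c_1$ is chosen below. We set $v_0=0$, $\varphi_0=p_0$, $v_{M+1}=v_M$ and $\varphi_{M+1}=\varphi_M$. The values $p_{2k+1}$ for $0\le k\le M$ are defined by (\ref{odd}), so $p_N=0$. With $y_k=a_k/\sqrt\omega$, the equations for the new unknowns are
\begin{equation}\label{vphi}
\varphi_k=p_0-\omega\sum_{l=1}^M\min(k,l)\,e_l,\qquad v_k=v_k+\bigl[\Delta v_k+\omega^2(y_k-y_k^3)\bigr].
\end{equation}
The first gives $\Delta\varphi_k=\omega e_k$, so together they imply (\ref{env}). The unknown $q$ is determined by (\ref{harm}) with $n=j=0$:
\begin{equation}\label{q0}
q=R^{-2}\bigl[(\omega-2R^2)p_0-p_{-1}-p_1-Q_0\bigr].
\end{equation}
The one remaining equation is (\ref{q}). We take its left side as $\Phi$.

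We now check that no cut-off acts at a fixed point. For even $n\le-2$ we have $\|U_n\|=O(\Lambda^{-3/2}2^n)$, so (\ref{volt}) gives
\begin{equation}\label{pout}
p_n=O(\Lambda^{-9/2}2^n),\qquad n\le0 .
\end{equation}
By (\ref{Yb}), $a_k=O(k\Lambda^{-3/2})$ for $k\geq1$. Then (\ref{ek}) and (\ref{decay}) give $\sum_{k=1}^Mk|e_k|=O(\Lambda^{-9/2})$, and so $\varphi_k=O(\Lambda^{-9/2})$. Thus $p_n$ and $\varphi_k$ lie strictly inside their intervals, and $y_k=v_k+O(\omega^4)$.

Suppose that $v_k=(1+\eta)Y_k$ for some $k$. Then $\Delta v_k\le(1+\eta)\Delta Y_k$, and the bracket in (\ref{vphi}) is at most
\[
-2\eta\,\omega^2Y_k^3+O(\omega^6)\le-2c_1c_0^3\omega^6+O(\omega^6).
\]
If $v_k=(1-\eta)Y_k$, the bracket is in the same way at least $\frac34c_1c_0^3\omega^6+O(\omega^6)$. The remainders are uniform in $\eta\le1/2$. For large $c_1$ the map therefore moves either end point inwards, which is impossible at a fixed point. Hence (\ref{vphi}) holds exactly.

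It follows that $a_1\asymp\omega^{3/2}$ and $-p_1=(a_1-a_0)/\omega\asymp\Lambda^{-1/2}$. By (\ref{rough}) and (\ref{pout}), this term dominates the bracket in (\ref{q0}). So (\ref{q0}) holds exactly, and
\[
q\asymp\Lambda^{-3/2}.
\]

\subsection{The condition of total reflection}

The estimates (\ref{fine}) now apply. By (\ref{second}), $u_{\pm2,2}=O(\Lambda^{-7/2})$. Since $\lambda_2=2\Lambda-\omega$, formula (\ref{S}) gives $S_2=q/\Lambda+O(\Lambda^{-9/2})$.

The terms of $Q$ proportional to $Rq^2$ belong to the harmonics $1$ and $3$. Therefore
\[
Q_2=O\bigl(R\|h\|(|p_0|+\|g\|)+\|h\|^3\bigr)=O(\Lambda^{-9/2}).
\]
Also $R^2p_0=O(\Lambda^{-7/2})$ and $2\rho=-4/\Lambda+O(\Lambda^{-3})$. Substitution in (\ref{q}) gives
\[
\Phi=q\Bigl[\omega-\frac3\Lambda+O(\omega^2)\Bigr].
\]
This is negative at $\Lambda=2/\omega$ and positive at $\Lambda=4/\omega$. The sign principle yields an exact solution with $\Lambda=3/\omega+O(1)$. Its power is estimated from (\ref{decay}) and (\ref{Yb}), and we obtain the following result.

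\begin{theorem}
For every $\ell_0>\pi$ there are $\omega_0,c>0$ with the following property. For all $0<\omega<\omega_0$ and all odd $N\ge\ell_0/\omega$, equation (\ref{chain}) has an exact solution (\ref{ansatz}) that decays exponentially in $|n|$, uniformly in $z$. It satisfies $u_{2N-n}=-u_n$ and
\begin{gather*}
u_0=\sqrt\Lambda\,e^{i\Lambda z}+O(\omega^{3/2}),\qquad\Lambda=\omega+\Omega=3/\omega+O(1),\\
p_{2k}=(-1)^k\sqrt\omega\,Y_k\,[1+O(\omega)],\qquad0<k<N,\\
P-P_0=6/\omega+O(1),\qquad P_0\ge cN\omega .
\end{gather*}
The tails obey (\ref{decay}) and (\ref{pout}). All estimates are uniform in $N$. In particular, $P_0/P\to1$ as $N\to\infty$ at fixed $\omega$.
\end{theorem}

Let $\omega\to0$ with $N\omega\to\ell>\pi$. The first and second differences of $Y$ are $O(\omega)$ and $O(\omega^2)$. By compactness and the lower bound found above, $Y_k-y(\omega k)\to0$ uniformly, where $y$ is the unique positive solution of $y''+y-y^3=0$ vanishing at $0$ and $\ell$. Hence
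\begin{equation}\label{sn}
a_k=\sqrt{\frac{2\omega\sigma^2}{1+\sigma^2}}\;\mathrm{sn}\Bigl(\frac{\omega k}{\sqrt{1+\sigma^2}},\sigma\Bigr)+o(\sqrt\omega),\qquad2K(\sigma)\sqrt{1+\sigma^2}=\ell,
\end{equation}
for $0\le k\le N$. Here $\sigma$ is the elliptic modulus and $K$ is the complete elliptic integral of the first kind. The leading term of (\ref{sn}) is a single arch of a true solution of (\ref{cont}), and it replaces the sech profile. As in \cite{MLE}, the amplitude is of order $\sqrt\omega$ and the width is of order $1/\omega$. The envelope is even in the waveguides A and odd in B and C.

\section{Waves throughout the band}

A single narrow soliton is a perfect mirror only near the band centre. For other $\omega$ we place behind it a second soliton with propagation constant $\lambda_2$. Their four-wave mixing produces a field at $2\lambda_1-\lambda_2=\omega$, which can cancel the transmitted wave.

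Fix $\omega$ with $0<|\omega|<2$. Constants in this section depend only on $\omega$. Let
\[
N^{1/5}\le\Lambda\le LN^{1/5},
\]
where $L>1$ is chosen below and $N$ is then taken large. The mirror sites are $0$ and $-4$, and quantities belonging to the second carry a tilde. The unknowns $q$ and $\tilde q$ are determined by solving (\ref{q}) for its first term, which is possible because $\omega+2\rho\neq0$ on (\ref{box}). Formula (\ref{volt}) is now used for all $n\le N$, with the cut-off $|p_n|\le1$ for $n>0$. The one remaining equation is $p_N=0$.

\subsection{The field at the mirror}

Consider any fixed point. By (\ref{q}), (\ref{box}) and (\ref{rough}), $q$ and $\tilde q$ are $O(\Lambda^{-3/2})$. So (\ref{q}) holds exactly and (\ref{fine}) applies. A second use of (\ref{q}) gives, at both mirror sites,
\begin{equation}\label{hh}
\|h\|=O(\Lambda^{-5/2}),\qquad\|Q\|=O(\Lambda^{-9/2}).
\end{equation}

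We follow the embedded harmonic inwards from $n=-\infty$. For even $n\le-8$ we have $\|U_n\|=O(\Lambda^{-7/2}2^n)$. At $n=-6$ we have $\|U_{-6}\|=O(\Lambda^{-3/2})$. By (\ref{second}) and (\ref{box}), $U_{-6}$ differs from its second harmonic by $O(\Lambda^{-7/2})$. Then (\ref{cub}) gives $s_{-6}=O(\Lambda^{-13/2})$, and hence
\begin{equation}\label{far}
p_n=O(\Lambda^{-13/2}2^n),\qquad n\le-4 .
\end{equation}

Next we bound $\tilde q=u_{-4,4}$. Let $w$ be the supremum of $|u_{n,4}|$ over ordinary $n<0$. The cubic terms at these sites are $O(\Lambda^{-9/2})$, and $|u_{0,4}|\le\|g\|=O(\Lambda^{-7/2})$. So (\ref{W}) gives
\[
w\le(2/\Lambda)\bigl[2w+|\tilde q|+O(\Lambda^{-7/2})\bigr].
\]
By (\ref{S}), it follows that $\tilde S_4=O(|\tilde q|/\Lambda+\Lambda^{-11/2})$. Moreover,
\[
\|\tilde Q\|=O\bigl(\sqrt\Lambda\,(\tilde q^2+\Lambda^{-7})\bigr)=O(\Lambda^{-2}|\tilde q|+\Lambda^{-13/2}),\qquad\tilde R^2p_{-4}=O(\Lambda^{-11/2}).
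\]
Equation (\ref{q}) now gives $\tilde q=O(\Lambda^{-11/2})$, and (\ref{sm}) gives $s_{-4}=O(\Lambda^{-9/2})$. Since $s_{-2}=O(\Lambda^{-9/2})$ as well,
\begin{equation}\label{near}
p_n=O(\Lambda^{-9/2}),\qquad-3\le n\le0 .
\end{equation}
By (\ref{far}) and (\ref{near}), no cut-off acts on $p_n$ for $n\le0$.

The second harmonic reaches the site $0$ from the site $-4$. We have $u_{\pm1,2}=O(\Lambda^{-5/2})$ by (\ref{fine}). Equation (\ref{W}) at the sites $-3$, $-2$ and $2$ then gives
\[
u_{-3,2}=\frac{\tilde R}{\lambda_2}+O(\Lambda^{-5/2}),\qquad u_{-2,2}=\frac{\tilde R}{\lambda_2^2}+O(\Lambda^{-7/2}),\qquad u_{2,2}=O(\Lambda^{-5/2}).
\]
In the last estimate the cubic term is bounded by $12\|W_2\|$. From (\ref{S}), (\ref{q}), (\ref{hh}) and (\ref{near}) we obtain
\[
S_2=(2\Lambda)^{-5/2}+O(\Lambda^{-7/2}),\qquad q=-\omega^{-1}(2\Lambda)^{-5/2}+O(\Lambda^{-7/2}).
\]
By (\ref{volt}) and (\ref{sm}), $p_1=-\Lambda q+O(\Lambda^{-7/2})$ and $a_1=a_0-\omega p_1$. These values are too small for the cut-off to act. With $\varepsilon=\Lambda^{-3/2}$, the mirror thus prescribes the initial data
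\begin{equation}\label{init}
a_0=O(\varepsilon^3),\qquad a_1=-2^{-5/2}\varepsilon\,[1+O(\Lambda^{-1})].
\end{equation}

\subsection{The field between the mirrors}

As long as no cut-off has acted, the envelope obeys (\ref{env}):
\begin{equation}\label{map}
a_{k+1}+a_{k-1}=ba_k+\omega a_k^3+\omega e_k,\qquad b=2\cos\alpha .
\end{equation}
For $k=M$ this defines $a_{M+1}$. By (\ref{odd}), the condition $p_N=0$ means $a_{M+1}=a_M$.

To control the amplitude we use an approximate invariant. For $b\ne0$ it is the invariant of the McMillan map \cite{McMillan}, while the resonant case $b=0$ needs a different one:
\[
I(x,y)=\begin{cases}x^2+y^2-bxy-(\omega/b)x^2y^2,&b\ne0,\\ x^4+y^4-2\omega x^3y^3,&b=0 .\end{cases}
\]
Near the origin $I\asymp(x^2+y^2)^{\nu/2}$, with $\nu=2$ and $\nu=4$ respectively. Let $\hat y=-y+bx+\omega x^3$. In the first case
\[
I(\hat y,x)-I(x,y)=-(\omega^2/b)\,x^5(\hat y-y).
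\]
In the second case the terms of degrees four and six cancel in this difference, and the remaining terms have degree at least eight.

Suppose that the envelope is $O(\varepsilon)$ up to the index $k$. The next two values of $p_n$ are then $O(\varepsilon)$, so they are not cut off. The step (\ref{map}) changes $I$ by $O(\varepsilon^{\nu+4}+\varepsilon^{\nu-1}|e_k|)$. By (\ref{ek}) and (\ref{decay}), $\sum_{l=1}^k|e_l|=O(\varepsilon^3)$. Since $N\varepsilon^4\le1/\Lambda$, the accumulated change of $I$ is $O(\varepsilon^\nu/\Lambda)$. This is less than half of the initial value given by (\ref{init}). By induction, no cut-off acts anywhere, and
\begin{equation}\label{amp}
a_k^2+a_{k+1}^2\asymp|Z_k|^2\asymp\varepsilon^2,\qquad0\le k\le M .
\end{equation}

It remains to adjust the phase. By (\ref{pruf}), $Z_k=e^{i\alpha}Z_{k-1}(1+t_k)$, where
\[
t_k=O(\varepsilon^2),\qquad\mathrm{Im}\,t_k=-\omega\sin\alpha\;\frac{a_k(a_k^3+e_k)}{|Z_{k-1}|^2}.
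\]
Put
\[
\Theta=\arg(-Z_0)+\sum_{k=1}^M\arg(1+t_k),
\]
using principal values. Each of these is close to zero, so $\Theta$ is continuous on $\mathcal F$. We have $\arg Z_M\equiv M\alpha+\Theta\pmod\pi$, and
\[
\Theta=-\omega\sin\alpha\sum_{k=1}^M\frac{a_k^4}{|Z_{k-1}|^2}+O(1).
\]
By (\ref{amp}), the sum is $\asymp N\varepsilon^2$, which tends to infinity with $N$. Hence there are $0<c_2<c_3$, independent of $L$, such that for large $N$
\[
c_2N\Lambda^{-3}\le-\Theta\,\mathrm{sgn}\,\omega\le c_3N\Lambda^{-3}.
\]

Choose $L^3=2c_3/c_2$. Then $-\Theta\,\mathrm{sgn}\,\omega$ is at least $c_2N^{2/5}$ at the lower end of the interval of $\Lambda$, and at most $c_2N^{2/5}/2$ at the upper end. For large $N$ the gap between these ranges exceeds $\pi$. So we can choose $\Theta_*$ strictly between the two ranges of $\Theta$, with
\[
M\alpha+\Theta_*\equiv\arg(1-e^{-i\alpha})\pmod\pi .
\]
The sign principle, with $\Phi=(\Theta-\Theta_*)\,\mathrm{sgn}\,\omega$, gives a fixed point at which $Z_M=a_{M+1}-e^{-i\alpha}a_M$ is a real multiple of $1-e^{-i\alpha}$. This means $a_{M+1}=a_M$, so all the equations hold. The powers follow from (\ref{amp}), (\ref{odd}) and (\ref{decay}), with $R^2+\tilde R^2=3\Lambda+O(1)$. We have proved the following.

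\begin{theorem}
Let $0<|\omega|<2$. For every sufficiently large odd $N$, equation (\ref{chain}) has an exact solution (\ref{ansatz}) that decays exponentially in $|n|$, uniformly in $z$. It satisfies $u_{2N-n}=-u_n$ and
\[
\Omega\asymp N^{1/5},\qquad p_{2k}^2+p_{2k+2}^2\asymp N^{-3/5}\quad(0\le k<N).
\]
Its powers obey $P_0\asymp N^{2/5}$ and $P-P_0=6\Omega+O(1)$. The share of the power carried at the propagation constant $\omega$, inside the band, is therefore
\[
P_0/P=1-O(N^{-1/5}).
\]
\end{theorem}

\section{Conclusions}

Localized waves inside the transmission band of the binary rhombic array have been studied. Stationary waves of finite power do not exist for $0<|\omega|<2$, but exact breathers do exist at every such $\omega$. Through (\ref{back}) they give three-component solutions of (\ref{ABC}) for every $\gamma$ and $\mu>0$, and by symmetry for $\mu<0$. Their intensities are periodic in $z$ and they emit no radiation, although almost all of their power can be carried by a harmonic that is resonant with linear waves. The array has no defects, and the flat band is not excited.

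Near the band centre the trapped field is a fully nonlinear hump, and the mirror solitons have propagation constant close to $3/\omega$. The waves constructed in the rest of the band are wide, and their trapped field has small amplitude. In both cases the mirrors must be tuned to the trapped field. The stability of the solutions has not been investigated.

\end{document}
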